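\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HOM}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\length}{length}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\C{\mathbb{C}}
\newcommand\bPic{\overline{\Pic}}
\renewcommand\phi{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}
\newtheorem*{conventions*}{Conventions}

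\title[Duals of degenerate abelian schemes]{Fourier--Mukai duals of degenerate abelian schemes in codimension two, with applications to K3 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a degenerate abelian scheme over $B$. Arinkin and Fedorov embedded the derived category of $\Pic^\tau(X/B)$ into that of $X$, and raised the problem of finding a dual degenerate abelian scheme for which the embedding becomes an equivalence. We solve this problem outside a subset of codimension three in $B$, provided that $X$ is smooth and its fibers are integral. In particular, the dual exists whenever $B$ is a surface. There is no restriction on the relative dimension or on the polarization, and no symplectic form is needed. Over an arbitrary base, we give a criterion for duality in terms of individual fibers.

We also show that the equidimensionality hypothesis in the theorem of Bridgeland and Maciocia is automatic for fourfolds fibered in K3 or abelian surfaces with irreducible fibers.
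\end{abstract}

\maketitle

\section{Introduction}
Let $X\to B$ be an abelian scheme. By Mukai's theorem~\cite{Mu1}, the Poincar\'e bundle identifies the derived categories of $X$ and of the dual abelian scheme. Arinkin and Fedorov~\cite{AF} proved that one half of this statement survives for \emph{degenerate abelian schemes}, in which singular fibers are allowed: there is a fully faithful functor
\begin{equation}\label{eq:partial}
    D_{qc}(\Pic^\tau(X/B))\to D_{qc}(X).
\end{equation}
They suggested that, under suitable hypotheses, $\Pic^\tau(X/B)$ should be an open subset of a dual degenerate abelian scheme $\check X$, and that~\eqref{eq:partial} should come from an equivalence between the derived categories of $\check X$ and $X$. The existence of such a dual is also the starting point of the theory of dualizable abelian fibrations~\cite{MSY1,MSY2}; see also~\cite[Question~1]{Bai}.

\subsection{} Here is the simplest case of our result. Let $B$ be a smooth complex surface, let $X$ be a smooth variety, and let $\pi:X\to B$ be a flat projective morphism with integral fibers, of any dimension. Suppose that the smooth locus $A$ of $\pi$ is a commutative group scheme over $B$ whose translations extend to an action on $X$. Write $\delta(b)$ for the dimension of the affine part of $A_b$. Let $\check X$ be the closure of $\Pic^\tau(X/B)$ in the moduli space of torsion-free sheaves of rank one on the fibers of $\pi$, and let $P$ be the universal sheaf on $\check X\times_BX$.

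\begin{theorem*}
Assume that $\delta(b)\le2$ for all $b\in B$, with equality at finitely many points at most. Then
\begin{itemize}
\item $\check X$ is smooth, and it is a degenerate abelian scheme with integral fibers;
\item $P$ is a maximal Cohen--Macaulay sheaf, and it exhibits $X$ as the dual of $\check X$;
\item the Fourier--Mukai functor $D(\check X)\to D(X)$ with kernel $P$ is an equivalence extending~\eqref{eq:partial}.
\end{itemize}
\end{theorem*}

The hypothesis on $\delta$ is exactly the one under which~\eqref{eq:partial} is proved in~\cite{AF}. Over a base of arbitrary dimension we obtain the same conclusions outside an explicit closed subset of codimension at least three (Theorem~\ref{th:main}). We do not know whether this subset can be discarded, so the problem of Arinkin and Fedorov is not settled here in full. At the remaining points we reduce it to the dimension of the compactified Picard scheme of a single fiber (Theorem~\ref{th:criterion}).

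\subsection{Fibrations by surfaces}
The closest earlier work is that of Bridgeland and Maciocia~\cite{BM}. For a flat Calabi--Yau fibration $X\to B$ of relative dimension at most two, they prove that a fine relative moduli space $Y$ with $\dim Y=\dim X$ is smooth and derived equivalent to $X$, \emph{provided that $Y\to B$ is equidimensional}. They verify this proviso when $\dim X\le3$, and they leave open whether it can fail. In dimension four the danger is that $Y$ may contain a divisor lying over a point of $B$. We rule this out for fibrations by irreducible surfaces. As a consequence, the proviso can also be dropped over a base of any dimension if the fibers are integral surfaces with hypersurface singularities (Theorem~\ref{th:surfaces} and Corollary~\ref{co:hypersurface}).

\subsection{Compactified Jacobians and integrable systems}
Over bases of dimension greater than one, the known constructions of a dual use additional structure on the fibers. Arinkin~\cite{Ar2} treats compactified Jacobians of integral planar curves by means of Haiman's theorem on isospectral Hilbert schemes. This was extended to reduced curves in~\cite{MRV} and to compactified Prym varieties in, among others,~\cite{Yu,La}. Sawon~\cite{Sa} had earlier applied the method of~\cite{BM} to symplectic fourfolds fibered in Jacobians of genus two curves. For semistable degenerations see~\cite{BFIM}, and for Beauville--Mukai systems see~\cite{Bai}. Our argument uses no description of the singular fibers.

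\subsection{The method}
As in~\cite{BM,BKR}, we study the set $\Sigma$ of pairs of distinct sheaves in the family that have a non-zero Ext group on $X$. The intersection theorem of commutative algebra shows that $\Sigma$ is either empty or of dimension at least $\dim X+2$. A support estimate adapted from~\cite{Ar1,AF} shows that over a surface its dimension is at most $\dim X+2$. The new step, Proposition~\ref{pr:border}, deals with the case of equality. In that case the complex of Ext groups is generically a sheaf along $\Sigma$, so all its multiplicities have the same sign. We show that this is incompatible with the vanishing of the Euler form on a fiber of $\pi$, which follows from Ng\^o's support theorem.

\subsection{Conventions}
We work over $\C$. A variety is an integral quasi-projective scheme. Points are closed unless we say otherwise. For a scheme $Z$ over $B$ and $b\in B$, the fiber over $b$ is $Z_b$. The bounded derived category of coherent sheaves on $Z$ is $D(Z)$, and the quasicoherent derived category is $D_{qc}(Z)$. Pullbacks, restrictions, tensor products, and duals of complexes are derived. For complexes $G$, $G'$ with proper support on a smooth variety, put $\chi(G,G')=\sum(-1)^i\dim\Ext^i(G,G')$.

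\section{Main results}
Throughout, $B$ is a smooth variety.

\subsection{Regular degenerate abelian schemes}
\begin{definition}\label{def:regular}
A \emph{regular degenerate abelian scheme} over $B$ consists of a morphism $\pi:X\to B$, a group scheme $A\to B$, and an action $\mu:A\times_BX\to X$ with the following properties.
\begin{enumerate}
\item[(i)] $X$ is a smooth variety, $\pi$ is flat and projective with integral fibers, and $\omega_X$ is the pullback of a line bundle on $B$.
\item[(ii)] $A$ is smooth, commutative, and of finite type over $B$, with connected fibers.
\item[(iii)] $X$ is an $A$-torsor over a dense open subset $B_0\subset B$, and each fiber of $\pi$ contains a point with finite stabilizer.
\item[(iv)] Let $\delta(b)$ be the dimension of the largest connected affine subgroup of $A_b$. Then $\codim\{b\in B:\delta(b)\ge k\}\ge k$ for all $k$.
\end{enumerate}
\end{definition}

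These are the degenerate abelian schemes of~\cite[Def.~2.1]{AF} with smooth total space and integral fibers, $A$ being replaced by its neutral component. The sets in~(iv) are closed by~\cite[Prop.~6.5]{AF}. We write $g$ for the relative dimension of $\pi$ and $n$ for $\dim X$. We also assume that $\pi$ has a section $\zeta$; see Remark~\ref{rm:main}(iii).

Fix a relatively ample line bundle $\Theta$ on $X$. Let $\bPic(X/B)$ be the moduli space of torsion-free sheaves of rank one on the fibers of $\pi$ that have the Hilbert polynomial of the structure sheaf~\cite{AK}. As the fibers are integral, such sheaves are stable, and there are no other semistable sheaves with this Hilbert polynomial. Hence $\bPic(X/B)$ is projective over $B$ by~\cite{Si}. The section $\zeta$ lies in the smooth locus of $\pi$, so $\det\zeta^*F$ is defined for every family $F$ of such sheaves. Scalar automorphisms of $F$ act on it with weight one. Therefore there is a universal sheaf $P$, which we normalize by trivializing this determinant. Define
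\[
    \check X\subset\bPic(X/B)
\]
to be the closure, with the reduced structure, of the open subscheme $\Pic^\tau(X/B)$. Let $j:\Pic^\tau(X/B)\to\check X$ be the embedding, and put
\[
    FM(\cF)=Rp_{X,*}(P\otimes p_{\check X}^*\cF).
\]

\begin{theorem}\label{th:criterion}
For a regular degenerate abelian scheme, the following are equivalent.
\begin{enumerate}
\item[(a)] $\check X$ is smooth, and $FM:D(\check X)\to D(X)$ is an equivalence.
\item[(b)] All fibers of $\check X\to B$ have dimension $g$.
\item[(c)] For every $b\in B$, the connected component of $\bPic(X_b)$ containing $\cO_{X_b}$ has dimension $g$.
\end{enumerate}
When they hold, $\check X$ with the action of $\Pic^0(X/B)$ is a regular degenerate abelian scheme. Moreover, $FM$ is then an equivalence of quasicoherent derived categories, and $FM\circ Rj_*$ is the functor~\eqref{eq:partial}.
\end{theorem}

For a projective morphism $\pi:X\to B$ of smooth varieties, call a subspace $V\subset T_bB$ \emph{transverse} if $V+d\pi(T_xX)=T_bB$ for all $x\in X_b$. Let $\Delta^3(\pi)\subset B$ be the set of points at which there is no transverse subspace of dimension at most two. This is the third higher discriminant of Migliorini and Shende~\cite{MS}. It is closed because $\pi$ is proper, and it has codimension at least three by generic smoothness. Our main result is the following.

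\begin{theorem}\label{th:main}
Let $\pi:X\to B$ be a regular degenerate abelian scheme. Put
\[
    Z=\Delta^3(\pi)\cup\{b\in B:\delta(b)\ge3\};
\]
this is a closed subset of codimension at least three. Over $B-Z$,
\begin{enumerate}
\item the equivalent conditions of Theorem~\ref{th:criterion} hold;
\item $P$ is a maximal Cohen--Macaulay sheaf on $\check X\times_BX$, flat over both factors, and it identifies $X$ with the dual of $\check X$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:criterion} and~\ref{th:main} are proved in Section~\ref{sect:proofs}.

\begin{remarks}\label{rm:main}
(i) If $B$ is a surface, then $Z$ is empty. In the setting of the introduction, $X-A$ has codimension at least two in $X$, so $\omega_X$ comes from $B$. Thus the theorem stated there is a special case.

(ii) Condition (c) involves only the varieties $X_b$. For instance, it holds for compactified Jacobians of integral planar curves by~\cite[Thm.~B]{Ar2}. Hence~(a) holds over all of $B$ if the fibers over $Z$ are of this form, whatever the general fiber may be.

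(iii) Sections of $\pi$ always exist \'etale locally on $B$, and all the assertions are \'etale local. In the absence of a global section, $P$ is a twisted sheaf and $D(\check X)$ must be twisted accordingly, as in~\cite[Sect.~2.1]{AF}.
\end{remarks}

\subsection{K3 and abelian surface fibrations}
By a \emph{fine relative moduli space} for a projective morphism $X\to B$ we mean an open and closed subscheme $M$ of Simpson's moduli space of semistable sheaves on the fibers, with fixed Hilbert polynomial, such that all points of $M$ are stable and a universal sheaf exists. In particular, $M$ is projective over $B$.

\begin{theorem}\label{th:surfaces}
Let $\pi:X\to B$ be a flat projective morphism of smooth varieties with irreducible fibers, whose general fiber is a K3 surface or an abelian surface. Assume that $\omega_X$ is the pullback of a line bundle on $B$, and that $\Delta^3(\pi)=\varnothing$; the latter is automatic if $\dim X=4$. Let $Y$ be an irreducible component of a fine relative moduli space, such that the general fiber of $Y\to B$ is an irreducible surface. Then $Y$ is smooth, $Y\to B$ is flat, and the universal sheaf induces an equivalence $D(Y)\to D(X)$.
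\end{theorem}

\begin{corollary}\label{co:hypersurface}
The assumption $\Delta^3(\pi)=\varnothing$ can be omitted if the fibers of $\pi$ are integral and have only hypersurface singularities, not necessarily isolated.
\end{corollary}

Both statements are proved in Section~\ref{sect:surfaces}.

\section{Families of stable sheaves}\label{sect:families}
\begin{conventions*}
In this section and the next, $\pi:X\to B$ is a flat projective morphism of smooth varieties, of relative dimension $g$, with $\omega_X=\pi^*\ell$ for a line bundle $\ell$. Put $n=\dim X$. We fix a fine relative moduli space $M$ and a closed subvariety $Y\subset M$ of dimension $n$ that dominates $B$. The universal sheaf is viewed as a sheaf $P$ on $Y\times X$, with fibers $P_y$.
\end{conventions*}

This section recalls the argument of~\cite[Thm.~6.1]{BM} and~\cite{BKR} in the form that we need. It rests on the following facts.

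\begin{lemma}\label{lm:intersection}
Let $R$ be a Noetherian local $\C$-algebra of dimension $r$. Let $K$ be a non-exact complex of finite free $R$-modules in degrees $[a,a+s]$, with cohomology of finite length.
\begin{enumerate}
\item We have $s\ge r$.
\item If $s=r$ and $R$ is regular, then $H^i(K)=0$ for $i\ne a+s$.
\item If $s=r$ and $H^{a+s}(K)$ is the residue field, then $R$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts are the intersection theorem and the acyclicity lemma; see~\cite[Sect.~4]{BM}. The third is proved in~\cite{BI}.
\end{proof}

The sheaf $P$ is a perfect complex, because it is flat over $Y$ and $X$ is smooth. Its support is proper over both factors. Hence
\[
    Q=Rp_{12,*}R\HOM(p_{13}^*P,p_{23}^*P)
\]
is a perfect complex on $Y\times Y$, with fiber $R\Hom_X(P_y,P_{y'})$ at $(y,y')$. Put
\[
    \Sigma=\{(y,y'): y\ne y',\ \Ext^\bullet_X(P_y,P_{y'})\ne0\}\subset Y\times_BY.
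\]
For $y\ne y'$ we have $\Hom(P_y,P_{y'})=0$ by stability, and then $\Ext^n(P_y,P_{y'})=0$ by Serre duality. Thus
\begin{equation}\label{eq:amplitude}
    \text{off the diagonal, $Q$ has Tor-amplitude in $[1,n-1]$.}
\end{equation}

\begin{proposition}\label{pr:BM}
\begin{enumerate}
\item Every irreducible component of $\Sigma$ has dimension at least $n+2$.
\item Suppose $\Sigma=\varnothing$. Then $Y$ is smooth, it is a connected component of $M$, and $\omega_Y$ is the pullback of $\ell$. The functor $\Phi:D(Y)\to D(X)$ with kernel $P$ is an equivalence, and the kernel $P^\vee\otimes\omega_X[n]$ is inverse to $P$ under convolution.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply~\eqref{eq:amplitude} and Lemma~\ref{lm:intersection}(1) at the generic point of the component.

For (2), fix $y\in Y_b$, and let $(R,\mathfrak m)$ be its local ring on $Y$. The complex $K=(Q|_{\{y\}\times Y})^\vee$ has Tor-amplitude in $[-n,0]$ and is supported at $y$. For an $R$-module $N$ we have
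\[
    \Hom_R(H^0(K),N)=\Hom(P_y\otimes_\C R,\,P\otimes_{\cO_Y}N).
\]
Taking $N=R/\mathfrak m$, we find that $H^0(K)\simeq R/I$ for an ideal $I$. Taking $N=R/I$, we get a morphism $P_y\otimes_\C R/I\to P\otimes R/I$ that is non-zero modulo $\mathfrak m$. It is an isomorphism, since $P_y$ is simple and $P$ is flat. In particular, functions on $B$ that vanish at $b$ annihilate $P\otimes R/I$. So $\spec R/I$ lies in $M_b$ and carries a constant family, whence $I=\mathfrak m$. By Lemma~\ref{lm:intersection}, $R$ is regular and $K\simeq\cO_y$.

Thus $Y$ is smooth. The left adjoint $\Psi$ of $\Phi$ has kernel $P^\vee\otimes\omega_X[n]$, and $\Psi\Phi\cO_y=K\simeq\cO_y$. The counit $\Psi\Phi\cO_y\to\cO_y$ is non-zero, so it is an isomorphism. As the $\cO_y$ form a spanning class, $\Phi$ is fully faithful~\cite[Thm.~2.3]{Br}.

The right adjoint of $\Phi$ is $\Psi(-)\otimes\omega_Y\otimes\ell^{-1}$. Therefore the left and right orthogonals to the image of $\Phi$ coincide. Since $X$ is connected, $D(X)$ is indecomposable~\cite[Ex.~3.2]{Br}, and these orthogonals vanish. Hence $\Phi$ is an equivalence. Its two adjoints now agree, which gives the formula for $\omega_Y$. A kernel that induces the identity functor takes skyscrapers to themselves, so it is a line bundle on the diagonal, necessarily trivial. This gives the assertion about convolution.

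Finally, $T_yM$ embeds into $\Ext^1_X(P_y,P_y)=T_yY$. So $M$ is smooth of dimension $n$ along $Y$, and $Y$ is open in $M$.
\end{proof}

\section{Families over a surface}\label{sect:border}
We keep the conventions of Section~\ref{sect:families} and assume that $\dim B=2$, so that $n=g+2$. The goal of this section is the following statement.

\begin{proposition}\label{pr:border}
Let $J\to B$ be a smooth group scheme with connected fibers that acts on $Y$. Assume the following.
\begin{enumerate}
\item[(i)] $\Sigma$ does not dominate $B$.
\item[(ii)] For every $y\in Y_b$ and every $J_b$-equivariant morphism $f:F\to Y_b$ of finite type,
\[
    \dim\{z\in F:\Ext^\bullet_X(P_y,P_{f(z)})\ne0\}\le\dim F-g+2.
\]
\item[(iii)] $\chi(G,G')=0$ whenever $G,G'\in D(X)$ are supported on a fiber of $\pi$.
\end{enumerate}
Then $\Sigma=\varnothing$.
\end{proposition}

We need a standard form of the negativity lemma.

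\begin{lemma}\label{lm:negativity}
Let $Y'$ be a normal variety, projective and surjective over the surface $B$. Let $N$ be a Cartier divisor on $Y'$ supported on a fiber $Y'_b$. If $N$ has degree zero on every curve in $Y'_b$, then $N=0$.
\end{lemma}
\begin{proof}
Intersecting $\dim Y'-2$ general very ample divisors, we obtain a normal surface that is projective and generically finite over $B$. The components of $N$ are projective, so the surface meets each of them in a curve. Hence if $N\ne0$, its restriction is a non-zero divisor supported on contracted curves. Such a divisor has negative self-intersection, contrary to the hypothesis.
\end{proof}

The rest of the section is the proof of Proposition~\ref{pr:border}. Suppose that $\Sigma\ne\varnothing$.

\subsection{A divisor over a point}
Let $\Sigma_0$ be an irreducible component of $\Sigma$, and let $D\subset Y$ be the closure of its image under the first projection. By Proposition~\ref{pr:BM}(1), $\dim\Sigma_0\ge g+4$. By (i), $\dim D\le g+1$. By (ii), the fiber of $\Sigma_0$ over $y\in Y_b$ has dimension at most $\dim Y_b-g+2\le3$. So all these inequalities are equalities. There are only finitely many $b$ with $\dim Y_b=g+1$. Hence $D$ is a prime divisor contained in a single fiber $Y_b$, and the generic fiber of $\Sigma_0\to D$ has dimension three.

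Shrink $B$ so that $Y$ is flat over $B-\{b\}$. By the flattening theorem~\cite{RG}, there is a blow-up $\widetilde B\to B$ with center supported at $b$ such that the strict transform of $Y$ is flat over $\widetilde B$. Let $Y'$ be the normalization of the strict transform, with its projections
\[
    \tau:Y'\to Y,\qquad\rho:Y'\to\widetilde B.
\]
The morphism $\tau$ is birational, and all fibers of $\rho$ have dimension $g$. As $J$ is smooth over $B$, its action lifts to $Y'$; it preserves the fibers of $\rho$ and the singular locus of $Y'$. Let $E_0\subset\widetilde B$ be the exceptional Cartier divisor, and put $E=\rho^*E_0$. The support of $E$ is $Y'_b$, and $\cO(-E_0)$ is ample on the curve $E_0$.

Let $P'$ and $Q'$ be the pullbacks of $P$ and $Q$ to $Y'\times X$ and $Y'\times Y'$. Choose a prime divisor $D'\subset Y'$ dominating $D$. Let $\eta$ be its generic point, $R$ the discrete valuation ring $\cO_{Y',\eta}$, and $K$ the residue field of $R$. Denote by $S\subset D'\times Y'_b$ the intersection of the support of $Q'$ with $D'\times Y'$. Its fiber $S_\eta$ is projective over $K$.

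\begin{lemma}\label{lm:components}
We have $\dim S_\eta=3$. Let $W$ be a three-dimensional irreducible component of $S_\eta$, with generic point $w$. Then
\begin{enumerate}
\item the second projection of $w$ lies in the smooth locus of $Y'$;
\item the image of $W$ in $\spec K\times E_0$ is a curve;
\item $(\tau\times\tau)(w)$ does not lie on the diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
The generic fiber of $\Sigma_0\to D$ gives $\dim S_\eta\ge3$. We now apply (ii) three times, noting that a bound on the dimension of all closed fibers of a morphism of finite type schemes holds for all fibers.

Taking $F=Y'_b$ gives $\dim S_\eta\le3$. Next, take for $F$ the intersection of $Y'_b$ with the singular locus of $Y'$. By normality $\dim F\le g$, so the part of $S_\eta$ lying over $F$ has dimension at most two. This proves (1). Taking for $F$ a fiber of $\rho$, we see that the fibers of $S\to D'\times E_0$ have dimension at most two. This proves (2).

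Finally, $\tau$ is finite over the generic point of the divisor $D$. So only finitely many points of $S_\eta$, all of them closed, map to the diagonal.
\end{proof}

\subsection{Vanishing of a local Euler characteristic}
Let $G\in D(X)$ be supported on $X_b$. Then
\[
    T(G)=Rp_{Y',*}R\HOM(P',p_X^*G)
\]
is a perfect complex on $Y'$ supported on $Y'_b$. Put
\[
    \chi_\eta(G)=\sum_i(-1)^i\length_RH^i(T(G))_\eta.
\]

\begin{lemma}\label{lm:vanishing}
We have $\chi_\eta(G)=0$ for every $G$ supported on $X_b$.
\end{lemma}
\begin{proof}
Since $T(G)$ is generically exact, its determinant has a canonical rational section~\cite{KM}. The divisor $N$ of this section is supported on $Y'_b$, and its multiplicity along $D'$ is $\chi_\eta(G)$.

Let $f:C\to Y'_b$ be a morphism from a smooth projective curve. The complex $f^*T(G)$ has rank zero, so its degree equals its Euler characteristic. By base change and the projection formula,
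\[
    \deg f^*\cO(N)=\chi(C,f^*T(G))=\chi(X,G_C\otimes G)=\chi(G_C^\vee,G),
\]
where $G_C=Rp_{X,*}\bigl((f\times\mathrm{id})^*P'\bigr)^\vee$ is the direct image of the dual family. This complex is supported on $X_b$, so the degree vanishes by (iii). Now $N=0$ by Lemma~\ref{lm:negativity}.
\end{proof}

\subsection{End of proof of Proposition~\ref{pr:border}}
Let $H$ be an ample line bundle on $Y'$. For $a\in\mathbb Z$, consider the complex
\[
    G_a=Rp_{X,*}\bigl(P'\otimes p_{Y'}^*(\cO_E\otimes H^a)\bigr)\in D(X).
\]
It is supported on $X_b$, and
\begin{equation}\label{eq:TGa}
    T(G_a)=Rp_{1,*}\bigl(Q'\otimes p_2^*(\cO_E\otimes H^a)\bigr).
\end{equation}
We claim that $\chi_\eta(G_a)\ne0$ for large $a$.

Let $Q'_R$ be the restriction of $Q'$ to $Y'_R=\spec R\times Y'$. By (i), and because $\tau$ is birational, the support of $Q'_R$ is the union of $S_\eta$ and the graph $\Gamma$ of $\spec R\to Y'$. In the Grothendieck group of coherent sheaves supported on this union, write
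\[
    [Q'_R]=m_\Gamma[\cO_\Gamma]+\sum_Vm_V[\cO_V],
\]
where $V$ runs over finitely many integral closed subschemes of $S_\eta$.

Let $W$ be a three-dimensional component of $S_\eta$, with generic point $w$. By Lemma~\ref{lm:components}(1), the local ring of $Y'_R$ at $w$ is regular; its dimension is $1+(n-3)=n-2$. The stalk of $Q'_R$ at $w$ is not exact and has cohomology of finite length. By Lemma~\ref{lm:components}(3) and~\eqref{eq:amplitude}, it is represented by a complex of free modules in degrees $[1,n-1]$. Lemma~\ref{lm:intersection}(2) shows that its only cohomology is in degree $n-1$. Therefore
\begin{equation}\label{eq:sign}
    (-1)^{n-1}m_W>0.
\end{equation}

Now compute $\chi_\eta(G_a)$ from~\eqref{eq:TGa}. The contribution of $\Gamma$ does not depend on $a$. The contribution of $V$ is
\[
    m_V\bigl(\chi(V,H^a)-\chi(V,H^a(-E))\bigr),
\]
with Euler characteristics taken over $K$. This is a polynomial in $a$ of degree at most $\dim V-1$. Hence
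\[
    \chi_\eta(G_a)=\frac{a^2}2\sum_{\dim W=3}m_W\,(E\cdot H^2\cdot W)+O(a).
\]
By Lemma~\ref{lm:components}(2), a positive multiple of $-E|_W$ is linearly equivalent to a non-zero effective divisor. So $E\cdot H^2\cdot W<0$. The sum is not empty, and by~\eqref{eq:sign} all its terms are non-zero and have the same sign. This proves the claim, which contradicts Lemma~\ref{lm:vanishing}.\qed

\section{Ext groups on a degenerate abelian scheme}
Let $\pi:X\to B$ be a regular degenerate abelian scheme. In this section we verify the hypotheses of Proposition~\ref{pr:border} for $Y=\check X$. The dimension of $B$ is arbitrary here.

\subsection{Two actions}
We use the following results of~\cite{AF}.
\begin{itemize}
\item $\Pic^\tau(X/B)$ is smooth over $B$, and $J=\Pic^0(X/B)$ is open in it. The morphism $\phi:A\to J$ given by $a\mapsto a^*\Theta\otimes\Theta^{-1}$ is a surjective \'etale homomorphism (Theorem~1, Corollaries~7.7 and~7.9).
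\item All stabilizers of the action of $A$ on $X$ are affine (Lemma~5.16).
\item Let $\theta$ be an ample line bundle on an algebraic group. Let $K_\theta$ be the set of schematic points $a$ for which $a^*\theta\otimes\theta^{-1}$ has finite order. Then $K_\theta$ is a union of cosets of an affine subgroup (Propositions~4.12, 4.13 and Corollary~4.16). Membership in $K_\theta$ can be tested after a field extension (Lemma~4.9).
\end{itemize}

Over $B_0$ we have $\Pic^\tau(X/B)=J$, and $J$ is an abelian scheme there. By smoothness this open part is dense in $\Pic^\tau(X/B)$. So $\check X$ is a variety of dimension $n$, equal to $J$ over $B_0$. We are therefore in the setting of Section~\ref{sect:families}, with $M=\bPic(X/B)$ and $Y=\check X$.

The group scheme $J$ acts on $M$ by tensor product, and $A$ acts on $M$ by pullback. Both $J\times_B\check X$ and $A\times_B\check X$ are integral, so the following assertions can be checked over $B_0$, where they are classical: \emph{$J$ preserves $\check X$, and $A$ acts trivially on $\check X$.}

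Let $i:X_b\to X$ be the embedding of a fiber, and let $F$ be a coherent sheaf on $X_b$. The Koszul resolution shows that the cohomology sheaves of $i^*i_*F$ are direct sums of copies of $F$. They lie in non-positive degrees, with $F$ itself in degree zero. Considering the lowest non-zero Ext group, we get
\begin{equation}\label{eq:fiber}
    \Ext^\bullet_X(i_*F,i_*F')=0\quad\Longleftrightarrow\quad\Ext^\bullet_{X_b}(F,F')=0
\end{equation}
for any coherent sheaves $F,F'$ on $X_b$. In particular, $\Sigma$ is empty over $B_0$.

\subsection{The support estimate}
The next statement adapts~\cite[Prop.~1]{Ar1} and~\cite[Props.~5.8 and~5.18]{AF} to sheaves that are not invertible.

\begin{proposition}\label{pr:estimate}
Let $y\in\check X_b$, and let $f:F\to\check X_b$ be a $J_b$-equivariant morphism of finite type. Then
\[
    \dim\{z\in F:\Ext^\bullet_X(P_y,P_{f(z)})\ne0\}\le\dim F-g+\delta(b).
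\]
\end{proposition}
\begin{proof}
Choose $x\in X_b$ with finite stabilizer. The orbit map $\mu_x:A_b\to X_b$ is finite onto a dense open subset, so $\theta=\mu_x^*\Theta$ is ample. Each $u\in\check X_b$ is fixed by $A_b$. Hence $\mu^*P_u\simeq\ell_u\boxtimes P_u$ on $A_b\times X_b$ for some line bundle $\ell_u$ on $A_b$. In particular, $P_u$ is invertible along the orbit of $x$, and $\ell_u\simeq\mu_x^*P_u$.

Suppose that $V=\Ext^i_{X_b}(P_y,P_u)$ is non-zero. The automorphism $(a,x')\mapsto(a,ax')$ of $A_b\times X_b$ identifies two relative Ext sheaves on $A_b$:
\[
    V\otimes\cO_{A_b}\simeq V\otimes\ell_y^{-1}\otimes\ell_u.
\]
As $V$ is finite-dimensional, we may take determinants. We find that $\ell_y^{-1}\otimes\ell_u$ has finite order.

Now fix $y'\in\check X_b$, and consider the closed set
\[
    C=\{a\in A_b:\Ext^\bullet_X(P_y,P_{y'}\otimes\phi(a))\ne0\}.
\]
By~\eqref{eq:fiber} and the previous paragraph, $\ell_y^{-1}\otimes\ell_{y'}\otimes a^*\theta\otimes\theta^{-1}$ has finite order for $a\in C$. The same argument applies to a schematic point of $C$, over an algebraic closure of its residue field. So $C$ lies in a translate of $K_\theta$, and $\dim C\le\delta(b)$. Since $\phi$ is surjective, we obtain
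\begin{equation}\label{eq:orbit}
    \dim\{L\in J_b:\Ext^\bullet_X(P_y,P_{y'}\otimes L)\ne0\}\le\delta(b).
\end{equation}

Let $F_y\subset F$ be the closed set in the statement. The set of pairs $(L,z)\in J_b\times F$ with $Lz\in F_y$ is isomorphic to $J_b\times F_y$. By~\eqref{eq:orbit}, its fibers over $F$ have dimension at most $\delta(b)$. Thus $g+\dim F_y\le\dim F+\delta(b)$.
\end{proof}

\subsection{The Euler form}
\begin{proposition}[Ng\^o]\label{pr:support}
The complex $R\pi_*\C$ is a direct sum of shifts of simple perverse sheaves with support $B$.
\end{proposition}
\begin{proof}
The support theorem~\cite[Thm.~7.2.1]{Ngo} gives this conclusion for a projective morphism with smooth source and irreducible fibers that is acted on by a smooth commutative group scheme of the same relative dimension. It requires affine stabilizers, the inequalities of Definition~\ref{def:regular}(iv), and a polarization of the Tate module. Only the last condition remains to be checked. The homomorphism $\phi$ identifies the rational Tate modules of $A$ and $J$. The latter is polarizable because $J$ is quasi-projective~\cite{AnF}.
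\end{proof}

\begin{corollary}\label{co:euler}
If $\dim B>0$ and $G,G'\in D(X)$ are supported on $X_b$, then $\chi(G,G')=0$.
\end{corollary}
\begin{proof}
By Riemann--Roch, $\chi(G,G')=\int_X\ch(G^\vee)\ch(G')\td(X)$, where the Chern characters are taken in $H^\bullet_{X_b}(X)$. The product of two classes supported on $X_b$ depends on the first class only through its image in $H^\bullet(X_b)$. So it suffices to show that the map $H^\bullet_{X_b}(X)\to H^\bullet(X_b)$ is zero. This is the map from the costalk of $R\pi_*\C$ at $b$ to its stalk. For a simple perverse sheaf with support of positive dimension, the costalk lies in positive degrees and the stalk lies in negative degrees. Now apply Proposition~\ref{pr:support}.
\end{proof}

\section{Proofs of Theorems~\ref{th:criterion} and~\ref{th:main}}\label{sect:proofs}
Denote by $\check\pi:\check X\to B$ the projection.

\subsection{Proof of Theorem~\ref{th:criterion}}
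We first compare the cohomology of fibers, using Chern characters as relative correspondences in the manner of~\cite{MSY1}.

\begin{lemma}\label{lm:irreducible}
If $\Sigma=\varnothing$, then every fiber of $\check\pi$ is irreducible of dimension $g$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:BM}(2), $\check X$ is smooth and $P$ has an inverse kernel supported on the fiber product. The Riemann--Roch map takes both kernels to Borel--Moore homology classes on $\check X\times_BX$, and it respects convolution~\cite[Thm.~5.11.11]{CG}. Such classes are the same thing as morphisms, of all degrees, between $R\check\pi_*\C$ and $R\pi_*\C$, and convolution corresponds to composition~\cite[Sect.~8.6]{CG}. So the identity of $R\check\pi_*\C$ factors through a finite direct sum of shifts of $R\pi_*\C$.

By Proposition~\ref{pr:support}, $R\check\pi_*\C$ is therefore also a sum of shifts of simple perverse sheaves with support $B$. Both complexes are thus determined by their restrictions to $B_0$. These restrictions are isomorphic, since over $B_0$ the variety $X$ is an $A$-torsor and $\phi$ is an isogeny. Hence $H^i(\check X_b)\simeq H^i(X_b)$ for all $i$ and $b$.

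It follows that the projective scheme $\check X_b$ has dimension $g$ and has exactly one component of that dimension. It has no smaller components, because $\dim\check X-\dim B=g$.
\end{proof}

Assume (b). By Proposition~\ref{pr:estimate} with $F=\check X_b$, the fiber $\Sigma_b$ has dimension at most $g+\delta(b)$. By Definition~\ref{def:regular}(iv), $\dim\Sigma\le\dim B+g=n$. Proposition~\ref{pr:BM} now shows that $\Sigma=\varnothing$ and that (a) holds.

Assume (a). Then $\Sigma=\varnothing$, so $\check X$ is a connected component of $\bPic(X/B)$. By Lemma~\ref{lm:irreducible}, $\check X_b$ is a connected component of $\bPic(X_b)$ of dimension $g$. It contains $\cO_{X_b}$, so (c) holds.

The fibers of $\check\pi$ are connected by Zariski's connectedness theorem, and each contains the structure sheaf. Thus (c) implies (b).

Suppose now that the three conditions hold. Then $\check\pi$ is an equidimensional morphism of smooth varieties, so it is flat with Cohen--Macaulay fibers. The fiber $\check X_b$ is irreducible and contains the smooth open subset $J_b$, so it is integral. By Proposition~\ref{pr:BM}(2), $\omega_{\check X}$ comes from $B$. The action of $J$ is free on $J\subset\check X$. As $J_b$ is isogenous to $A_b$, the function $\delta$ is the same for $J$ and for $A$. Hence $\check X$ is a regular degenerate abelian scheme.

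Since $P$ is invertible under convolution, $FM$ is an equivalence of quasicoherent derived categories. The restriction of $P$ to $\Pic^\tau(X/B)\times_BX$ is the normalized universal line bundle, so the projection formula identifies $FM\circ Rj_*$ with~\eqref{eq:partial}.\qed

\subsection{Proof of Theorem~\ref{th:main}(1)}
If $\dim B\le1$, then $\check\pi$ is flat and (b) holds. If $\dim B=2$, then $\delta\le2$ everywhere. The hypotheses of Proposition~\ref{pr:border} follow from~\eqref{eq:fiber}, Proposition~\ref{pr:estimate}, and Corollary~\ref{co:euler}. So $\Sigma=\varnothing$, and (a) holds by Proposition~\ref{pr:BM}(2).

Let $\dim B\ge3$ and $b\in B-Z$. Choose a transverse plane $V\subset T_bB$. Take a locally closed surface $B'\subset B$ that is smooth at $b$ with tangent plane $V$, and is otherwise general. By Bertini's theorem we may assume that $B'$ meets $B_0$ and meets $\{\delta\ge2\}$ in a finite set. After shrinking $B'$ around $b$, both $B'$ and $X'=X\times_BB'$ are smooth varieties, and $\delta\le2$ on $B'$.

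Then $X'\to B'$ is a regular degenerate abelian scheme over a surface. By the case already treated, its fiber $X_b$ satisfies condition (c). This holds for every $b\in B-Z$, so Theorem~\ref{th:criterion} applies over $B-Z$.\qed

\subsection{End of proof of Theorem~\ref{th:main}}
Replace $B$ by $B-Z$.

\begin{lemma}
For every $y\in\check X_b$, the sheaf $F=P_y$ is Cohen--Macaulay on $X_b$.
\end{lemma}
\begin{proof}
We may assume that $y\notin J_b$. As the stabilizers are affine and $\delta(b)\le2$, every orbit of $A_b$ on $X_b$ has codimension at most two. The reflexive hull $F^{**}$ on the Gorenstein variety $X_b$ satisfies Serre's condition $S_2$. The locus where it is not Cohen--Macaulay is invariant and has codimension at least three, so it is empty. It remains to show that $N=F^{**}/F$ vanishes.

Suppose not. The support of $N$ is invariant and has codimension at least two. So each of its components $O$ is a closed orbit of dimension $g-2$; in particular, $O$ is an abelian variety. The subsheaf of $N$ annihilated by the ideal of $O$ is non-zero and translation invariant. It is therefore a homogeneous vector bundle on $O$, and it contains a line bundle from $\Pic^0(O)$ by~\cite[Ex.~3.2]{Mu1}. The restriction map $J_b\to\Pic^0(O)$ is surjective, because its composition with $\phi$ is given by the translates of the ample line bundle $\Theta|_O$. Its fibers have dimension two. Thus $\Hom(L,N)\ne0$ for infinitely many $L\in J_b$.

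Since $\Sigma=\varnothing$, we have $\Ext^1_{X_b}(L,F)=0$ by~\eqref{eq:fiber}. So each of these $L$ admits a non-zero, hence injective, morphism to $F^{**}$. Comparison of Hilbert polynomials shows that the cokernel is supported in codimension at least two. Both sheaves satisfy $S_2$, so $L\simeq F^{**}$. This cannot hold for two different $L$.
\end{proof}

The sheaf $P$ is flat over the smooth variety $\check X$ and has Cohen--Macaulay fibers. So it is a maximal Cohen--Macaulay sheaf on $\check X\times_BX$. This scheme is equidimensional over the smooth variety $X$, so $P$ is also flat over $X$.

The fibers of $P$ over points of $X$ are torsion-free sheaves of rank one on the fibers of $\check\pi$. We obtain a morphism $X\to\bPic(\check X/B)$. Over $B_0$ it is the usual biduality isomorphism onto $\Pic^0(\check X/B)$, so its image is the dual of $\check X$. The functor $D(X)\to D(\check X)$ with kernel $P$ is an equivalence, because $P$ is invertible. Hence the morphism is injective on points and on tangent vectors. Being proper, it is a closed embedding. This finishes the proof of Theorem~\ref{th:main}.\qed

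\section{Fibrations by surfaces}\label{sect:surfaces}
We use the notation of Theorem~\ref{th:surfaces}. Let $M$ be the moduli space, and give $Y$ the reduced structure. Then we are in the setting of Section~\ref{sect:families} with $g=2$.

\subsection{Proof of Theorem~\ref{th:surfaces}}
Choose a dense open subset $B_0\subset B$ over which $\pi$ is smooth, $Y$ is flat, and each $Y_b$ is an irreducible component of $M_b$. For $b\in B_0$, the scheme $M_b$ is smooth~\cite{Mu2}. So for $y,y'\in Y_b$ the Euler form on the surface $X_b$ satisfies
\[
    \chi_{X_b}(P_y,P_{y'})=\chi_{X_b}(P_y,P_y)=2-\dim Y_b=0.
\]
If $y\ne y'$, then $\Hom$ and $\Ext^2$ on $X_b$ vanish by stability and duality. Hence $\Ext^1$ vanishes too. The equivalence~\eqref{eq:fiber} holds for any flat $\pi$, so $\Sigma$ is empty over $B_0$.

Suppose first that $\dim B=2$. We apply Proposition~\ref{pr:border} with the trivial group scheme. Hypothesis (i) has just been checked, and (ii) is vacuous because $g=2$. For (iii), note that $H^i_{X_b}(X)=0$ for $i<4$. Since $X_b$ is irreducible, $H^4_{X_b}(X)$ is spanned by the pullback of the class of $b$, whose square is zero. The Riemann--Roch formula on the fourfold $X$ now gives (iii). Thus $\Sigma=\varnothing$, and Proposition~\ref{pr:BM}(2) applies.

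The equivalence $D(Y)\to D(X)$ takes complexes supported on $Y_b$ to complexes supported on $X_b$. If $Y_b$ contained a prime divisor $D$ of $Y$, we would have $D\cdot C=-\chi(\cO_D,\cO_C)=0$ for every curve $C\subset Y_b$. This contradicts Lemma~\ref{lm:negativity}. So all fibers of $Y$ have dimension two.

Next, let $\dim B\ge3$ and $b\in B$. As $b\notin\Delta^3(\pi)$, there is a smooth locally closed surface $B'\subset B$ through $b$ that meets $B_0$ and has smooth preimage in $X$. Let $Y^*\subset M\times_BB'$ be the closure of the part of $Y$ lying over $B'\cap B_0$. It is an irreducible fourfold, and the preceding two paragraphs apply to it. So $Y^*$ is a connected component of $M\times_BB'$, and $Y^*_b$ is a two-dimensional open and closed subset of $M_b$. It is contained in $Y_b$, which is connected by Zariski's theorem. Hence $\dim Y_b=2$.

For $\dim B\le1$ the equality $\dim Y_b=2$ is automatic, so it holds in all cases. Therefore
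\[
    \dim\Sigma\le(\dim B-1)+4=n+1.
\]
By Proposition~\ref{pr:BM}, $\Sigma$ is empty, $Y$ is a smooth connected component of $M$, and the universal sheaf induces an equivalence. Finally, $Y\to B$ is flat because it is an equidimensional morphism of smooth varieties.\qed

\subsection{Proof of Corollary~\ref{co:hypersurface}}
Let $\Lambda_b\subset T_b^*B$ be the closed cone of covectors that annihilate $d\pi(T_xX)$ for some $x\in X_b$. A smooth point of $X_b$ contributes only the zero covector, and a hypersurface singularity contributes a line. The singular locus of the integral surface $X_b$ has dimension at most one, so $\dim\Lambda_b\le2$. We may assume that $\dim B\ge3$. Then a general subspace of codimension two in $T_b^*B$ meets $\Lambda_b$ only at the origin, and its annihilator is a transverse plane. Thus $\Delta^3(\pi)=\varnothing$.\qed

\end{document}
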